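\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\allowdisplaybreaks

\begin{document}

\title{Exact and Approximate Linear Protocols for the Perfect Matching Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extension complexity of the perfect matching polytope on $n$ vertices lies between $2^{\Omega(n)}$ and $2^{n/2+o(n)}$, and the right exponent is unknown. Equivalently, one asks how many bits are needed to compute the slack of an odd-set inequality in expectation. We solve this problem for linear protocols, in which the holder of the odd set sends parities and the holder of the matching is unrestricted. Exact computation takes $n/2+o(n)$ bits. Computation with vanishing error takes $c^{*}n+o(n)$ bits, where $c^{*}=\frac34\log_2\frac32\approx0.4387$. The second result has a consequence for arbitrary factorizations: neither common information nor a hyperplane separation bound of subexponential norm can prove a lower bound above $2^{c^{*}n+o(n)}$. The exponent for unrestricted extended formulations remains open.
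\end{abstract}

\section{Introduction}

How many inequalities does a linear program need in order to describe the perfect matchings of the complete graph $K_n$? Edmonds~\cite{Edmonds} described their convex hull with one inequality for each odd set $U$ of vertices, stating that at least one edge leaves $U$. The slack of this inequality at a perfect matching $M$ is
\begin{equation}
S(U,M):=|\{e\in M:|e\cap U|=1\}|-1. \label{eq:S}
\end{equation}
By a theorem of Yannakakis~\cite{Yann}, the extension complexity of the polytope equals the nonnegative rank of $S$, up to an additive $n^2$. Faenza, Fiorini, Grappe, and Tiwary~\cite{FFGT} identified the logarithm of the nonnegative rank with the length of private-coin protocols that compute $S$ in expectation. They gave such a protocol with $n/2+O(\log n)$ bits. Rothvoss~\cite{Roth} proved a lower bound of $\Omega(n)$ bits by hyperplane separation. Whether $1/2$ is the right constant is open.

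The question is closely related to distributed source simulation, since the logarithm of the nonnegative rank is bounded below by Wyner's common information~\cite{Wyner,BJLP} and by the common entropy~\cite{Kumar}. Braun and Pokutta~\cite{BP} and Sinha~\cite{Sinha} used information-theoretic arguments to extend Rothvoss's theorem to approximate formulations. More recently, upper bounds were revisited through Markovian protocols in~\cite{Szus}, and an exponential lower bound for semidefinite formulations was obtained in~\cite{OpenAI}. None of these works determines the constant in the exponent.

\subsection{Main Contributions}

We do not settle the question for unrestricted protocols. We settle it, in both its exact and approximate forms, for protocols in which the messages about $U$ are linear over $\mathbb{F}_2$. The two forms have different answers.

For vanishing error, hashing beats the bound of~\cite{FFGT}. A matching with few crossing edges is useful side information about $U$, so a part of $U$ can be compressed by Slepian--Wolf binning~\cite{SW}. Combined with a covering step, this gives length $c^{*}n+o(n)$, where
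\begin{equation}
c^{*}:=\frac34\log\frac32\approx0.4387.
\end{equation}
We prove a matching converse for linear protocols. The achievability part also bounds the common information of $S$, with no linearity assumption. This limits the lower bound methods mentioned above to the exponent $c^{*}$.

For exact computation, hashing does not help. We prove that linear protocols then need $n/2-o(n)$ bits. This converse uses a functional of the type introduced by Grigoriev~\cite{Grig} for the parity principle. The new step is to reveal the edges of a random matching in an order adapted to the linear constraints, which makes a suitable potential almost a supermartingale.

\subsection{Notation}

Throughout, $n=2m\ge6$, logarithms are to base $2$, and $h$ is the binary entropy function. Subsets of $V:=\{1,\ldots,n\}$ are identified with vectors in $\mathbb{F}_2^V$, and $\langle a,U\rangle:=|a\cap U|\bmod 2$. An edge $e$ \emph{crosses} $U$ if $\langle e,U\rangle=1$. The number of edges of $M$ that cross an odd set $U$ is an odd number $k$, and $S(U,M)=k-1$. The pair $(U,M)$ is \emph{tight} if $k=1$.

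Let $\calC_M$ be the set of all unions of edges of $M$. It is a subspace of $\mathbb{F}_2^V$, and $\calC_M^{\perp}=\calC_M$. For a function $f$ on odd sets, extended by zero to even sets, we write
\[
\hat f(a):=2^{-n}\sum_U f(U)(-1)^{\langle a,U\rangle}.
\]
The notation $\bbE_M$ refers to a uniformly random perfect matching.

\subsection{Problem Formulation}

Alice holds an odd set $U$ and Bob holds a perfect matching $M$. They may use public and private coins, each taking finitely many values. The next speaker is determined by the transcript and the public coins. At the end, Bob outputs a number in $[0,n^2]$. The \emph{length} of the protocol is the maximum number of bits exchanged, and its \emph{mean} $A(U,M)$ is the expected output. Without public coins, each transcript contributes a nonnegative rank-one matrix to $A$. Hence a private-coin protocol of length $\ell$ shows that $A$ has nonnegative rank at most $2^{\ell}$.

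A protocol is \emph{linear} if, once all coins are fixed, each bit sent by Alice is an affine function of $U$ over $\mathbb{F}_2$. The function may depend on the coins and on the preceding transcript. Bob is not restricted. We denote by $L_\varepsilon(n)$ the minimum length of a linear protocol with
\[
|A(U,M)-S(U,M)|\le\varepsilon\quad\text{for all }(U,M).
\]

\section{Main Results}

Our first result concerns exact computation.

\begin{thm}[Exact Linear Protocols]\label{thm:exact}
We have
\begin{equation}
L_0(n)=\frac n2+O\big(\sqrt{n\log n}\big).
\end{equation}
Moreover, if $S(U,M)=\sum_{i=1}^N1_{F_i}(U)g_i(M)$, where the $F_i$ are affine subspaces and $g_i\ge0$, then $N\ge2^{n/2-O(\sqrt{n\log n})}$.
\end{thm}

\begin{rem}
In the protocol of~\cite{FFGT}, Alice reports which side of a bipartition contains more of $U$. This is not a linear message, so that protocol lies outside our model. The linear protocol that attains $n/2$ in Theorem~\ref{thm:exact} uses public coins. The converse holds with or without them.
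\end{rem}

The exponent drops as soon as a small error is allowed.

\begin{thm}[Approximate Linear Protocols]\label{thm:approx}
The following hold.
\begin{itemize}
\item[(i)] For every $\delta>0$ there is $\gamma>0$ such that, for all large $n$, some private-coin linear protocol of length at most $(c^{*}+\delta)n$ has a mean satisfying
\begin{equation}
(1-2^{-\gamma n})S\le A\le S. \label{eq:mult}
\end{equation}
\item[(ii)] If $\varepsilon_n\to0$, then $L_{\varepsilon_n}(n)\ge c^{*}n-o(n)$.
\end{itemize}
Hence $L_{\varepsilon_n}(n)=c^{*}n+o(n)$ whenever $\varepsilon_n\to0$ and $\log(1/\varepsilon_n)=o(n)$.
\end{thm}

\begin{rem}
Part (i) gives an entrywise approximation of $S$ with nonnegative rank $2^{c^{*}n+\delta n}$, where $2^{c^{*}}\approx1.355<\sqrt2$. It does not give a linear program of that size, because the residual $S-A$ need not have small nonnegative rank.
\end{rem}

The next statement makes no linearity assumption. For a real matrix $W$ of the same shape as $S$, let $\mathrm{rect}(W)$ be the largest sum of the entries of $W$ over a submatrix, the empty one included. Let $\|W\|_{*}$ be the sum of $|W(U,M)|$ over the pairs that are not tight.

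\begin{cor}[Limits of Known Lower Bound Methods]\label{cor:barrier}
Let $\delta$, $\gamma$ and $n$ be as in Theorem~\ref{thm:approx}(i).
\begin{itemize}
\item[(i)] There is an exact nonnegative factorization $S=\sum_if_i(U)g_i(M)$ with the following property. Let $(U,M)$ have any distribution on the pairs that are not tight, and let $I=i$ with conditional probability $f_i(U)g_i(M)/S(U,M)$. Then $H(I)\le(c^{*}+\delta)n+2$.
\item[(ii)] If $\|W\|_{*}\le2^{\gamma n}\langle W,S\rangle/n$, then
\[
\langle W,S\rangle\le n\,2^{(c^{*}+\delta)n}\,\mathrm{rect}(W).
\]
\end{itemize}
\end{cor}

\begin{IEEEproof}
Write $A$ as a sum of $N\le2^{(c^{*}+\delta)n}$ nonnegative rank-one matrices.

For (i), add one term for each row of $S-A$. By \eqref{eq:mult}, $I$ falls among these extra terms with probability at most $2^{-\gamma n}$. Hence $H(I)\le1+\log N+n2^{-\gamma n}$.

For (ii), each of the $N$ terms has entries at most $m$, so it is $m$ times a convex combination of indicators of submatrices. Thus $\langle W,A\rangle\le Nm\,\mathrm{rect}(W)$. The matrix $S-A$ vanishes on tight pairs, so
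\[
\langle W,S-A\rangle\le m2^{-\gamma n}\|W\|_{*}\le\tfrac12\langle W,S\rangle.
\]
Adding the two bounds proves the claim.
\end{IEEEproof}

\begin{rem}
If the distribution in (i) is proportional to $a(U)b(M)S(U,M)$, then $U-I-M$ is a Markov chain. So every rescaling of $S$ has common information and common entropy at most $c^{*}n+o(n)$. More generally, any conditional mutual information involving $I$ is at most $H(I)$. The hyperplane used in~\cite{Roth} has $\|W\|_{*}=O(\langle W,S\rangle)$ and is covered by (ii). A hyperplane that certifies the exponent $1/2$ must have exponentially large norm.
\end{rem}

The converse parts are proved in Sections~\ref{sec:exact} and~\ref{sec:approx}, after some preliminaries in Section~\ref{sec:prelim}. The achievability parts are proved in Appendices~\ref{app:exact} and~\ref{app:approx}.

\section{Preliminaries for the Converse Proofs}\label{sec:prelim}

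\begin{lem}\label{lem:dec}
The mean of a linear protocol of length $\ell$ can be written as
\begin{equation}
A(U,M)=\sum_i\lambda_i1_{F_i}(U)g_i(M), \label{eq:dec}
\end{equation}
where each $F_i$ is a nonempty affine subspace consisting of odd sets, $0\le g_i\le1$, $\lambda_i>0$, and $\sum_i\lambda_i\le n^22^{\ell}$.
\end{lem}

\begin{IEEEproof}
Fix the public coins and Alice's coins. There are at most $2^{\ell}$ complete transcripts. For each of them, the odd sets consistent with Alice's bits form an affine subspace or the empty set. The expectation of Bob's output, times the indicator that he sends his bits of the transcript, is a function of $M$ with values in $[0,n^2]$. Sum over the transcripts and average over the fixed coins.
\end{IEEEproof}

Fix a nonempty affine subspace $F$ of odd sets. Let $\calK$ be the space of all $a$ for which $\langle a,\cdot\rangle$ is constant on $F$. Denote this constant by $\sigma(a)$, which is linear in $a$, and put $d:=\dim\calK$. Then
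\begin{equation}
1_F(U)=2^{-d}\sum_{a\in\calK}(-1)^{\sigma(a)+\langle a,U\rangle}. \label{eq:char}
\end{equation}
Define $r(M):=d-\dim(\calK\cap\calC_M)$. For $x\subseteq M$ and $a\in\calC_M$, let $x(a)$ be the number of edges of $x$ contained in $a$.

\begin{lem}\label{lem:coset}
Let $U$ be uniform among the sets whose crossing edges in $M$ are exactly $x$. Then
\begin{equation}
\bbP(U\in F)=2^{-d}\sum_{a\in\calK\cap\calC_M}(-1)^{\sigma(a)+x(a)}. \label{eq:coset}
\end{equation}
This equals $2^{-r(M)}$ if $x(a)\equiv\sigma(a)\pmod 2$ for all $a\in\calK\cap\calC_M$, and zero otherwise.
\end{lem}

\begin{IEEEproof}
The set $U$ is uniform on a coset of $\calC_M$. Hence a term of \eqref{eq:char} averages to zero unless $a\in\calC_M^{\perp}=\calC_M$. For such $a$ we have $\langle a,U\rangle\equiv x(a)$. The summand in \eqref{eq:coset} is a character of $\calK\cap\calC_M$, which gives the second claim.
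\end{IEEEproof}

Both converse proofs reveal the edges $e_1,\ldots,e_m$ of $M$ one at a time. After $t$ steps, let $V_t$ be the set of uncovered vertices, and put
\[
\calK_t:=\{a\in\calK:\langle a,e_1\rangle=\cdots=\langle a,e_t\rangle=0\}.
\]
Let $r_t:=d-\dim\calK_t$, so that $\calK_m=\calK\cap\calC_M$ and $r_m=r(M)$. Write $u\sim_tv$ if every $a\in\calK_t$ contains both or neither of $u$ and $v$. The equivalence classes of $\sim_t$ on $V_t$ are called \emph{$t$-classes}. Two facts follow from the definitions.
\begin{itemize}
\item[(F1)] The relation $\sim_t$ becomes coarser as $t$ grows.
\item[(F2)] If the endpoints of $e_{t+1}$ lie in one $t$-class, then $r_{t+1}=r_t$. Otherwise $r_{t+1}=r_t+1$, and the two classes are merged by $\sim_{t+1}$.
\end{itemize}

\section{Converse Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

For a function $f$ on odd sets, define
\begin{equation}
\Lambda_M(f):=\sum_{a\in\calC_M}\mathrm{sgn}(n-2|a|)\,\hat f(a),
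\end{equation}
where $\mathrm{sgn}(0)=0$. With $\chi_a(U):=(-1)^{\langle a,U\rangle}$, the function $S(\cdot,M)$, extended by zero to even sets, equals
\[
\Big(\frac m2-1-\frac12\sum_{e\in M}\chi_e\Big)\frac{1-\chi_V}{2}.
\]
Since $m\ge3$, this gives
\begin{equation}
\Lambda_M(S(\cdot,M))=\Big(\frac m2-1\Big)-\frac m2=-1. \label{eq:minusone}
\end{equation}
Say that $M$ \emph{avoids} $F$ if no pair $(U,M)$ with $U\in F$ is tight.

\begin{lem}\label{lem:exact}
Uniformly over nonempty affine subspaces $F$ of odd sets,
\[
\bbE_M\big[|\Lambda_M(1_F)|\,1\{M\text{ avoids }F\}\big]\le2^{-m+O(\sqrt{n\log n})}.
\]
\end{lem}

\begin{IEEEproof}
We reveal $M$ as follows. After $t$ steps, take a vertex in a smallest $t$-class, breaking ties by a fixed rule, and let $e_{t+1}$ be the edge of $M$ that covers it. Given $e_1,\ldots,e_t$, the rest of $M$ is a uniform perfect matching of $V_t$. Let $j_t$ be the number of $t$-classes. By (F1), $j_t$ is nonincreasing.

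\emph{Step 1: Reduction to balanced sets.} Suppose that $M$ avoids $F$. Then the sum \eqref{eq:coset} vanishes for $x=\{e_m\}$. By \eqref{eq:char}, subtracting it from $\Lambda_M(1_F)$ gives
\[
\Lambda_M(1_F)=2^{-d}\sum_{a\in\calK_m}(-1)^{\sigma(a)}\big[\mathrm{sgn}\,b_0(a)-b_{m-1}(a)\big],
\]
where $b_t(a):=m-t-|a\cap V_t|$. For $a\in\calC_M$, the integer $b_t(a)$ is the number of unrevealed edges outside $a$ minus the number inside $a$. It changes by $\pm1$ at each step, and $b_{m-1}(a)=\pm1$. So the bracket vanishes unless $b_t(a)=0$ for some $t<m$. Therefore
\begin{equation}
|\Lambda_M(1_F)|\le2^{1-d}\sum_{t<m}|\{a\in\calK_m:b_t(a)=0\}|. \label{eq:bal}
\end{equation}

Condition on $e_1,\ldots,e_t$ and put $s:=m-t$. If $j_t=1$, every $a\in\calK_t$ is constant on $V_t$, and so $b_t(a)\ne0$. In any case $|\calK_t|=2^{d-r_t}$. A set $a\in\calK_t$ with $b_t(a)=0$ contains $s$ of the $2s$ vertices of $V_t$. It belongs to $\calK_m$ with probability zero if $s$ is odd, and otherwise with probability
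\[
\binom{s}{s/2}\Big/\binom{2s}{s}\le(n+1)2^{-s}.
\]
Hence the expectation of the right side of \eqref{eq:bal} is at most
\begin{equation}
2(n+1)2^{-m}\sum_{t<m}\bbE\big[2^{t-r_t}1\{j_t\ge2\}\big]. \label{eq:sum}
\end{equation}

\emph{Step 2: A potential.} Let $\nu:=\lceil\sqrt{n/\log n}\,\rceil$ and
\[
\Phi_t:=2^{t-r_t}\,n^{\min\{j_t,\nu\}}\,1\{j_t\ge2\}.
\]
If $j_t=1$, then $\Phi_{t+1}=\Phi_t=0$. Suppose that $j_t\ge2$. The chosen vertex lies in a smallest class, so its partner is in the same class with probability at most $1/j_t$. In that event $\Phi_{t+1}\le2\Phi_t$. In the opposite event, (F2) gives $r_{t+1}=r_t+1$ and $j_{t+1}\le j_t-1$. Then $\Phi_{t+1}\le\Phi_t$, and even $\Phi_{t+1}\le\Phi_t/n$ if $j_t\le\nu$. Thus
\[
\frac{\bbE[\Phi_{t+1}\mid e_1,\ldots,e_t]}{\Phi_t}\le
\begin{cases}1+1/\nu,&j_t>\nu,\\ 2\cdot\frac12+1/n,&2\le j_t\le\nu.\end{cases}
\]
Both bounds are at most $1+1/\nu$, and $\Phi_0\le n^{\nu}$. Hence
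\[
\bbE\Phi_t\le n^{\nu}\mathrm{e}^{m/\nu}=2^{O(\sqrt{n\log n})}.
\]
The $t$-th term of the sum in \eqref{eq:sum} is at most $\bbE\Phi_t$, which proves the lemma.
\end{IEEEproof}

Now suppose that \eqref{eq:dec} holds with $A=S$. All terms are nonnegative and $S$ vanishes on tight pairs. So $M$ avoids $F_i$ whenever $g_i(M)>0$. By \eqref{eq:minusone} and Lemma~\ref{lem:exact},
\begin{align*}
1&\le\sum_i\lambda_i\,\bbE_M\big[g_i(M)\,|\Lambda_M(1_{F_i})|\big]\\
&\le2^{-m+O(\sqrt{n\log n})}\sum_i\lambda_i.
\end{align*}
Together with Lemma~\ref{lem:dec}, this proves the lower bound on $L_0(n)$.

For the second claim of Theorem~\ref{thm:exact}, intersect each $F_i$ with the odd sets and discard the empty ones. The remaining terms have $g_i\le m$, so the same inequality applies with $\sum_i\lambda_i\le mN$.

\section{Converse Proof of Theorem~\ref{thm:approx}}\label{sec:approx}

Fix $\delta\in(0,1/20]$, and let $F$ and $\calK$ be as in Section~\ref{sec:prelim}. Call two edges of $M$ \emph{equivalent} if every $a\in\calK\cap\calC_M$ contains both or neither. Let $\calE_F$ be the event that no equivalence class has more than $(\frac12+\delta)m$ edges. We need two lemmas, which are proved in Appendices~\ref{app:rare} and~\ref{app:poly}.

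\begin{lem}\label{lem:rare}
For all large $n$, uniformly in $F$,
\[
\bbE_M\big[2^{-r(M)}1_{\calE_F}\big]\le2^{-(c^{*}-2\delta)n}.
\]
\end{lem}

\begin{lem}\label{lem:poly}
There is an odd real polynomial $P(t)=\sum_kw_kt^k$, depending only on $\delta$, such that $P'(1)-P(1)\le-\frac12$ and $P^{(j)}(y)\ge0$ for all $j\ge0$ and $y\ge\frac12+\delta$.
\end{lem}

For odd $k$, draw $k$ edges of $M$ independently and uniformly, and let $x$ be the set of edges drawn an odd number of times. Let $U_k$ be uniform among the sets whose crossing edges are exactly $x$. Define
\begin{equation}
\Gamma_M(f):=\sum_kw_k\,\bbE f(U_k).
\end{equation}
The $k$ edges are distinct with probability $1-O(1/m)$, and $\sum_kw_k(k-1)=P'(1)-P(1)$. So if $|A-S|\le\varepsilon_n$ with $\varepsilon_n\to0$, then for large $n$ and every $M$,
\begin{equation}
\Gamma_M(A(\cdot,M))\le-\tfrac14. \label{eq:quarter}
\end{equation}

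We claim that $\Gamma_M(1_F)\ge0$ outside $\calE_F$. Outside this event, some class contains a fraction $y>\frac12+\delta$ of the edges. Let $e_0$ be one of its edges. The congruences in Lemma~\ref{lem:coset} are unchanged if each drawn edge of that class is replaced by $e_0$. Suppose that exactly $j$ of the $k$ draws fall outside the class. Since $k$ is odd, $e_0$ then occurs $j+1$ times modulo $2$. So the conditional probability $\pi_j$ that the congruences hold does not depend on $k$. Consequently,
\begin{align*}
\Gamma_M(1_F)&=2^{-r(M)}\sum_j\pi_j\sum_kw_k\binom kj(1-y)^jy^{k-j}\\
&=2^{-r(M)}\sum_j\pi_j(1-y)^j\frac{P^{(j)}(y)}{j!}\ \ge\ 0.
\end{align*}

On $\calE_F$, Lemma~\ref{lem:coset} gives $\Gamma_M(1_F)\ge-2^{-r(M)}\sum_k|w_k|$. Apply $\Gamma_M$ to \eqref{eq:dec} and average over $M$. By \eqref{eq:quarter} and Lemmas~\ref{lem:dec} and~\ref{lem:rare}, a linear protocol of length $\ell$ satisfies
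\[
\frac14\le n^22^{\ell}\,2^{-(c^{*}-2\delta)n}\sum_k|w_k|.
\]
Hence $\ell\ge(c^{*}-2\delta)n-O(\log n)$. Since $\delta$ is arbitrary, part (ii) follows.

\section{Conclusion and Future Work}

For linear protocols, the slack matrix of the perfect matching polytope has exponent $1/2$ under exact computation and $\frac34\log\frac32$ under vanishing error. The gap has two consequences for the extension complexity problem. Linear hashing cannot improve the upper bound of~\cite{FFGT}, and common information cannot prove that bound optimal.

We conjecture that the extension complexity is $2^{n/2+o(n)}$. The missing step is an analogue of Lemma~\ref{lem:exact} for arbitrary families of odd sets. Our proof relies on the dichotomy (F2), which fails when a message gives only partial information about a vertex. It would also be interesting to find the exponent of the common information of $S$, which Corollary~\ref{cor:barrier} bounds by $c^{*}$.

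\appendices

\section{Achievability Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Order the edges of $M$ arbitrarily. Among the $k$ crossing edges, exactly $(k-1)/2$ are preceded by an odd number of crossing edges. Therefore
\begin{equation}
k-1=2\sum_{j=0}^{m-1}1\{\langle e_1\cup\cdots\cup e_j,U\rangle=\langle e_{j+1},U\rangle=1\}. \label{eq:chain}
\end{equation}

The public coins give a uniform $j\in\{0,\ldots,m-1\}$ and a list of $(m+1)2^m$ independent uniform $2j$-subsets of $V$. Each of them lies in $\calC_M$ with probability
\[
\binom mj\Big/\binom n{2j}\ge\frac{2^{-mh(j/m)}}{m+1}\ge\frac{2^{-m}}{m+1}.
\]
So the list meets $\calC_M$ with a probability $s_j\ge\frac12$ that does not depend on $M$. If it does not, Bob outputs zero. Otherwise he names the first set $a\in\calC_M$ in the list and a uniform edge $e\in M$ outside $a$. Alice returns $\langle a,U\rangle$ and $\langle e,U\rangle$. Bob outputs $2m/s_j$ if both bits are $1$, and zero otherwise.

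Given $j$ and success, $(a,e)$ is distributed as $(e_1\cup\cdots\cup e_j,e_{j+1})$ under a uniformly random ordering of $M$. By \eqref{eq:chain}, the mean is $S$. The length is $m+O(\log n)$.

\section{Achievability Proof of Theorem~\ref{thm:approx}}\label{app:approx}

Fix $\alpha\in(0,1/100)$. In this appendix, ``exponentially small'' means at most $2^{-\kappa n}$ for large $n$, where $\kappa>0$ depends only on $\alpha$.

\subsection{An Unbiased Estimator}

Put $p_0:=\frac1{10}$ and $p_1:=\frac12+3\alpha$. For integers $j\ge0$, define
\begin{align*}
\phi_0(j)&:=\int_{4/5}^1\Big[1-\Big(1-\frac{1-t}{p_0}\Big)^j\Big]\mathrm{d}t,\\
\phi_1(j)&:=\int_0^{4/5}\Big[1-\Big(1-\frac{1-t}{p_1}\Big)^j\Big]\mathrm{d}t.
\end{align*}
In both integrals the base lies in $[-1,1]$. In the second, its absolute value is at most some $\theta=\theta(\alpha)<1$. Hence $0\le\phi_0\le\frac25$, $0\le\phi_1\le\frac85$, $\phi_0(0)=\phi_1(0)=0$, and
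\begin{equation}
|\phi_1(j)-\tfrac45|\le\theta^j. \label{eq:flat}
\end{equation}
If $J_i$ is binomial with parameters $k-1$ and $p_i$, then $\bbE(1-(1-t)/p_i)^{J_i}=t^{k-1}$. Thus
\begin{equation}
k\,\bbE[\phi_0(J_0)+\phi_1(J_1)]=k\int_0^1(1-t^{k-1})\,\mathrm{d}t=k-1. \label{eq:unb}
\end{equation}

\subsection{Sampling and Hashing}

A \emph{seed} is a triple $\omega=(R_0,R_1,H)$ with independent components. The set $R_0$ contains each vertex independently with probability $\sqrt{p_0}$. The matrix $H$ is uniform over binary matrices with $n$ columns and $\lceil(\frac56+3\alpha+h(\alpha))m\rceil$ rows. For $R_1$ we consider two distributions.
\begin{itemize}
\item Under $Q$, each vertex belongs to $R_1$ independently with probability $2/3$.
\item Under $Q_M$, the edges of $M$ are treated independently. Both endpoints belong to $R_1$ with probability $p_1$, and each of the other three patterns has probability $\frac16-\alpha$.
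\end{itemize}
We use the same symbols for the resulting distributions of $\omega$. The relative entropy per edge, $D_\alpha:=D(Q_M\|Q)/m$, does not depend on $M$, and
\[
\lim_{\alpha\to0}D_\alpha=\tfrac12\log\tfrac98+\tfrac13\log\tfrac34+\tfrac16\log\tfrac32=2c^{*}-\tfrac56.
\]

Let $\calT_M$ be the set of all $R_1$ that meet at most $(\frac56+2\alpha)m$ edges of $M$ and satisfy
\[
\log\frac{Q_M(R_1)}{Q(R_1)}\le(D_\alpha+\alpha)m.
\]
By Hoeffding's inequality~\cite{Hoeff}, $1-Q_M(\calT_M)$ is exponentially small. So is the probability that $|R_0|>n/3$, because $\sqrt{p_0}<1/3$.

For $e\in M$, let $J_i^e$ be the number of edges of $M\setminus\{e\}$ that lie inside $R_i$ and cross $U$. Given a seed with $R_1\in\calT_M$, Bob can estimate $\phi_i(J_i^e)$ by a number $G_i^e$ as follows.
\begin{itemize}
\item \emph{Case $i=0$.} If $|R_0|\le n/3$, Alice sends $U\cap R_0$ and Bob sets $G_0^e:=\phi_0(J_0^e)$. Otherwise $G_0^e:=0$.
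\item \emph{Case $i=1$.} Alice sends $H(U\cap R_1)$. Let $\calX$ be the family of sets $X\subseteq R_1$ that are crossed by at most $\alpha m$ of the edges of $M$ lying inside $R_1$. If exactly one member of $\calX$ has the received hash, Bob takes it for $U\cap R_1$, computes the corresponding count, and lets $G_1^e$ be $\phi_1$ of that count. If no member does, $G_1^e:=\frac45$. If several do, $G_1^e:=0$.
\end{itemize}
All of Alice's messages are linear in $U$.

A member of $\calX$ is determined by one bit for each edge that meets $R_1$, together with the set of edges inside $R_1$ that cross it. Hence $|\calX|\le2^{(5/6+2\alpha+h(\alpha))m}$. So with probability at least $1-2^{-\alpha m}$, no member of $\calX\setminus\{U\cap R_1\}$ has the received hash. In that event there are two possibilities. If $U\cap R_1\in\calX$, then $G_1^e=\phi_1(J_1^e)$. Otherwise $J_1^e\ge\alpha m-1$ and $G_1^e=\frac45$, which is within $\theta^{\alpha m-1}$ of $\phi_1(J_1^e)$ by \eqref{eq:flat}.

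Define
\[
Y(\omega,U,M):=\sum_{e\in M:\ e\text{ crosses }U}(G_0^e+G_1^e)
\]
if $R_1\in\calT_M$, and $Y:=0$ otherwise. Then $0\le Y\le2m$. Under $Q_M$ and for a crossing edge $e$, the count $J_i^e$ is binomial with parameters $k-1$ and $p_i$. By \eqref{eq:unb} and the estimates above, $|\bbE_{Q_M}Y-S(U,M)|$ is exponentially small, uniformly in $(U,M)$.

If $(U,M)$ is tight and $e$ is the crossing edge, then $J_0^e=J_1^e=0$ and $U\cap R_1\in\calX$. In that case $Y=0$ for every seed.

\subsection{Covering}

It remains to let Bob choose a seed from a list that does not depend on $M$. We sample the list at random, as in~\cite{Newman}, and truncate the product distribution before covering, as in~\cite{YuTan}. Put
\[
\rho_M(\omega):=\frac{Q_M(R_1)}{Q(R_1)}1\{R_1\in\calT_M\}\le2^{(D_\alpha+\alpha)m}.
\]
Draw $K:=\lceil2^{(D_\alpha+2\alpha)m}\rceil$ independent seeds $\omega_1,\ldots,\omega_K$ from $Q$, and let
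\[
A'(U,M):=\frac1K\sum_{l=1}^K\rho_M(\omega_l)\,Y(\omega_l,U,M).
\]
The expectation of $A'(U,M)$ is $\bbE_{Q_M}Y$.

We use Bernstein's inequality~\cite{BLM} in the following form. An average of $K$ i.i.d.\ variables in $[0,B]$, with mean at most $\mu$, deviates from its mean by more than $s\le\mu$ with probability at most $2\exp(-Ks^2/(3B\mu))$. Hence each of the events
\[
|A'(U,M)-\bbE_{Q_M}Y|>2^{-\alpha m/4},\qquad\sum_l\rho_M(\omega_l)>2K
\]
has probability at most $2\exp(-2^{\alpha m/2}/(12m^2))$. There are at most $2^nn^n$ pairs $(U,M)$. So for large $n$ we can fix a list for which none of these events occurs.

Bob now chooses the index $l$ with probability $\rho_M(\omega_l)/(2K)$, and with the remaining probability he outputs zero. He also chooses $i\in\{0,1\}$ and $e\in M$ uniformly, and sends $(l,i,e)$. Alice sends $\langle e,U\rangle$ and her message for case $i$. Bob outputs $4m\langle e,U\rangle G_i^e$, which is at most $n^2$. The mean of this private-coin linear protocol is $A'$. Its length is at most
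\[
\big(D_\alpha+\tfrac56+5\alpha+h(\alpha)\big)m+O(\log n),
\]
which is below $(c^{*}+\delta)n$ when $\alpha$ is small and $n$ is large.

Finally, $A'=0$ on tight pairs and $S\ge2$ on all other pairs. Hence $|A'-S|\le\eta S$ for an exponentially small $\eta$. Dividing the output by $1+\eta$ gives \eqref{eq:mult}.

\section{Proof of Lemma~\ref{lem:rare}}\label{app:rare}

We reveal the edges of $M$ in a uniformly random order, for $T:=\lfloor(1-\delta)m\rfloor$ steps. Given $e_1,\ldots,e_t$, the edge $e_{t+1}$ is a uniform pair of distinct vertices of $V_t$. Let $B_t$ be a largest $t$-class, chosen by a fixed rule, and put $y_t:=|B_t|/|V_t|$. Call a class \emph{large} if it has at least $\sqrt n$ vertices. Define the indicators
\begin{align*}
\tau_t&:=1\{e_{t+1}\text{ meets }B_t\},\\
\beta_t&:=1\{e_{t+1}\text{ joins two different large }t\text{-classes}\}.
\end{align*}

\subsection{A One-Step Bound}

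For $0\le y\le\frac35$, let $\mu(y)$ be the point of $[\frac12,1]$ nearest to $(1-y)^2/(2y)$, with $\mu(0):=1$. Then
\begin{equation}
\sqrt{\mu(y)}\,y+\frac{(1-y)^2}{2\sqrt{\mu(y)}}\le\Big(\frac23\Big)^{3/2}=0.5443\ldots \label{eq:onestep}
\end{equation}
To verify this, consider three ranges.
\begin{itemize}
\item For $y\le2-\sqrt3$, the left side is $(1+y^2)/2<0.54$.
\item For $2-\sqrt3\le y\le(3-\sqrt5)/2$, it is $\sqrt{2y}\,(1-y)$, whose maximum is $(2/3)^{3/2}$, at $y=1/3$.
\item For $(3-\sqrt5)/2\le y\le3/5$, it is $(1-y+y^2)/\sqrt2<0.541$.
\end{itemize}

Put $\mu_t:=\mu(y_t)$ if $y_t\le\frac35$, and $\mu_t:=1$ otherwise. Define
\[
Z_t:=2^{-(r_{t+1}-r_t)}\,\mu_t^{\tau_t-1/2}\,n^{-\beta_t}\,1\{y_t\le\tfrac35\}.
\]
Condition on $e_1,\ldots,e_t$ and assume that $y_t\le\frac35$. Write $y=y_t$ and $\mu=\mu_t$. Let $z$ be the fraction of $V_t$ covered by large classes other than $B_t$. Every class that is not large has relative size at most $\xi:=1/(\delta\sqrt n)$.

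We bound the expectation of $\sqrt\mu\,Z_t$ as if the endpoints of $e_{t+1}$ were independent, at the cost of a factor $|V_t|/(|V_t|-1)=1+o(1)$. By (F2), the pairs that meet $B_t$ contribute at most
\[
\mu y^2+\mu y(1-y-z)+1/n.
\]
The squared relative sizes of the classes other than $B_t$ sum to at most $yz+\xi$. So the remaining pairs contribute at most
\[
\tfrac12(1-y)^2+\tfrac12(yz+\xi).
\]
Since $\mu\ge\frac12$, the terms involving $z$ have a nonpositive sum. The total is therefore at most $\mu y+\frac12(1-y)^2+o(1)$. By \eqref{eq:onestep},
\[
\bbE[Z_t\mid e_1,\ldots,e_t]\le(2/3)^{3/2}+o(1),
\]
uniformly in $t<T$ and in $F$. As $(2/3)^{3m/2}=2^{-c^{*}n}$, we obtain
\begin{equation}
\bbE\prod_{t<T}Z_t\le2^{-(1-\delta)c^{*}n+o(n)}. \label{eq:prod}
\end{equation}

\subsection{The Product on the Event $\calE_F$}

First, we always have $\sum_t\beta_t\le\sqrt n$. To see this, consider the classes of $\sim_t$ on all of $V$. Call a large one \emph{new} if $t=0$ or if it contains no large class of $\sim_{t-1}$. By (F1), the new classes over all times are pairwise disjoint, so there are at most $\sqrt n$ of them. The number of large classes can increase only through new ones, and each step with $\beta_t=1$ merges two large classes. This proves the bound.

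Now fix $M\in\calE_F$, so that only the order is random. Let $q_t$ be the fraction of unrevealed edges that meet $B_t$. Then $y_t\le q_t$, and $q_t$ is the conditional mean of $\tau_t$ given $M$ and $e_1,\ldots,e_t$.

Every $a\in\calK_m$ is constant on $B_t$ and is a union of edges of $M$. So all edges that meet $B_t$ are equivalent. Each equivalence class contains at most a fraction $\frac12+\delta$ of $M$, and the unrevealed edges form a uniform subset of $M$ of size at least $\delta m$. Apply Hoeffding's inequality for sampling without replacement~\cite{Hoeff}, with a union bound over the classes and over $t$. With probability $1-o(1)$,
\[
y_t\le q_t\le\tfrac12+2\delta\le\tfrac35\quad\text{for all }t<T.
\]
The variables $(\tau_t-q_t)\log(1/\mu_t)$ are martingale differences bounded by $1$. By Chebyshev's inequality, their sum over $t<T$ is at most $m^{2/3}$ with probability $1-o(1)$.

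When both events occur,
\[
\sum_{t<T}(\tau_t-\tfrac12)\log\frac1{\mu_t}\le2\delta m+m^{2/3}.
\]
Since $r_T\le r(M)$, it follows that
\[
\prod_{t<T}Z_t\ge2^{-r(M)}\,n^{-\sqrt n}\,2^{-\delta n-m^{2/3}}.
\]
For large $n$, this holds with conditional probability at least $\frac12$ for every $M\in\calE_F$. Comparing with \eqref{eq:prod} yields
\[
\bbE_M\big[2^{-r(M)}1_{\calE_F}\big]\le2^{-c^{*}n+(1+c^{*})\delta n+o(n)}.
\]
As $c^{*}<1$, the lemma follows.

\section{Proof of Lemma~\ref{lem:poly}}\label{app:poly}

Let $y_0:=\frac12+\delta$, and let $\Delta$ be the closed complex disc with center $y_0$ and radius $\frac12$. The discs $\Delta$ and $-\Delta$ are disjoint, and the complement of their union is connected. Fix $\epsilon\in(0,1)$. By Runge's theorem~\cite[Theorem~13.7]{Rudin}, some polynomial $P_0$ is within $\epsilon$ of $1$ on $\Delta$ and within $\epsilon$ of $-1$ on $-\Delta$. After averaging over the symmetries $t\mapsto-t$ and $t\mapsto\bar t$, we may take $P_0$ to be odd and real.

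The point $1$ lies in $\Delta$, at distance $\delta$ from its boundary. Cauchy's estimates for $P_0-1$ give
\[
\frac{|P_0^{(j)}(y_0)|}{j!}\le\epsilon2^j\quad(j\ge1),\qquad|P_0'(1)|\le\frac\epsilon\delta.
\]
Put $\zeta_j:=2(j+1)(1+2\delta)^{-j}$ and
\[
P(t):=P_0(t)+\epsilon\sum_{j=1}^{\deg P_0}\zeta_jt^{2j+1}.
\]
All Taylor coefficients of $t^{2j+1}$ at $y_0$ are nonnegative. Since $\binom{2j+1}j\ge4^j/(j+1)$, the $j$-th Taylor coefficient of $\zeta_jt^{2j+1}$ is
\[
\zeta_j\binom{2j+1}{j}y_0^{j+1}\ge2^j.
\]
Also $P(y_0)\ge1-\epsilon>0$. So all Taylor coefficients of $P$ at $y_0$ are nonnegative, and hence $P^{(j)}(y)\ge0$ for all $j\ge0$ and $y\ge y_0$. Finally,
\[
P'(1)-P(1)\le-1+\epsilon\Big(1+\frac1\delta+\sum_{j\ge1}2j\zeta_j\Big).
\]
The series converges and does not depend on $\epsilon$. So the right side is at most $-\frac12$ when $\epsilon$ is small enough.

\begin{thebibliography}{99}

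\bibitem{Edmonds} J.~Edmonds, ``Maximum matching and a polyhedron with $0,1$-vertices,'' \emph{J. Res. Nat. Bur. Standards}, vol.~69B, pp.~125--130, 1965.

\bibitem{Yann} M.~Yannakakis, ``Expressing combinatorial optimization problems by linear programs,'' \emph{J. Comput. Syst. Sci.}, vol.~43, no.~3, pp.~441--466, 1991.

\bibitem{FFGT} Y.~Faenza, S.~Fiorini, R.~Grappe, and H.~R. Tiwary, ``Extended formulations, nonnegative factorizations, and randomized communication protocols,'' \emph{Math. Program.}, vol.~153, pp.~75--94, 2015.

\bibitem{Roth} T.~Rothvoss, ``The matching polytope has exponential extension complexity,'' \emph{J. ACM}, vol.~64, no.~6, 2017.

\bibitem{Wyner} A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~163--179, 1975.

\bibitem{BJLP} G.~Braun, R.~Jain, T.~Lee, and S.~Pokutta, ``Information-theoretic approximations of the nonnegative rank,'' \emph{Comput. Complexity}, vol.~26, pp.~147--197, 2017.

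\bibitem{Kumar} G.~R. Kumar, C.~T. Li, and A.~El~Gamal, ``Exact common information,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.

\bibitem{BP} G.~Braun and S.~Pokutta, ``The matching problem has no fully polynomial size linear programming relaxation schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~10, 2015.

\bibitem{Sinha} M.~Sinha, ``Lower bounds for approximating the matching polytope,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2018.

\bibitem{Szus} M.~Szusterman, ``Markovian protocols and an upper bound on the extension complexity of the matching polytope,'' arXiv:2602.11382, 2026.

\bibitem{OpenAI} OpenAI, ``Exponential PSD rank of positively shifted matching matrices,'' preprint, Oct. 2026.

\bibitem{SW} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp.~471--480, 1973.

\bibitem{Grig} D.~Grigoriev, ``Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity,'' \emph{Theoret. Comput. Sci.}, vol.~259, pp.~613--622, 2001.

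\bibitem{Hoeff} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\bibitem{Newman} I.~Newman, ``Private vs.\ common random bits in communication complexity,'' \emph{Inform. Process. Lett.}, vol.~39, no.~2, pp.~67--71, 1991.

\bibitem{YuTan} L.~Yu and V.~Y.~F. Tan, ``Wyner's common information under R\'enyi divergence measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~5, 2018.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.

\bibitem{Rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd~ed. McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
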